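\documentclass[twocolumn,pre,aps,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}

\begin{document}

\title{Critical dynamics of the three-dimensional Heisenberg model with
random cubic anisotropy: exact equivalence with kinetic Ising models}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the equilibrium dynamics of the three-dimensional Heisenberg
model with random cubic anisotropy, whose dynamic critical exponent $z$
agrees numerically with that of the site-diluted Ising model. We prove
several steps of this identification by means of inequalities that hold
in every sample, with constants independent of the lattice size. For any
anisotropy $D$, the exponent is exactly the same for the two Metropolis
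algorithms used in the simulations, for the heat bath and for Model A.
Moreover, the continuous degrees of freedom can be eliminated without
changing $z$. At the simulated critical points ($D=3$ and $4$) this
leaves three Ising spins and a six-valued label per site. For $D\ge50$,
at any temperature, it leaves a single Ising spin per site, and the
Hamiltonian is that of three noninteracting diluted ferromagnets up to
quasilocal terms of order $D^{-2}$. The irrelevance of these terms is
not proved, and we do not give a new numerical value of $z$.
\end{abstract}

\maketitle

\section{Introduction}

Quenched disorder can change the universality class of a magnet so much
that the number of spin components no longer matters. The Heisenberg
model with random cubic anisotropy (RAM) is a striking example: its spins
are three-dimensional vectors, but its critical behavior is expected to be
that of the site-diluted Ising model (RSIM).

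For the statics, this prediction comes from the renormalization group
(RG). The stable fixed point describes three decoupled copies of the
RSIM, and it is approached with a very small correction exponent,
$\omega\simeq0.07$~\cite{calabrese}. For the dynamics, the prediction comes
from a field-theoretical study of Model A~\cite{dudka}.

Astillero and Ruiz-Lorenzo~\cite{astillero} tested it with two Metropolis
algorithms, at $D=3$ ($\beta_c=0.6994$) and $D=4$ ($\beta_c=0.7083$).
They found $z=2.29(11)$ at equilibrium and $z=2.38(2)$ out of equilibrium,
to be compared with $z=2.35(2)$ for the RSIM~\cite{hasenbusch}.

This comparison involves three assertions: that the two algorithms have
the same exponent, that it is the exponent of Model A, and that it is the
exponent of an Ising system. To our knowledge none of them has been
proved for this model. The exact results on $z$ that we know of at a
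three-dimensional critical point are bounds, such as $z\ge2$ for the
pure Ising model~\cite{masaoka}. With such a small $\omega$, larger
simulations can improve the test only very slowly.

In this paper we prove the first two assertions for every $D$. Our main
result concerns the third one: the RAM has exactly the same $z$ as a
kinetic model of discrete spins with exponentially decaying
interactions. No small parameter is needed, and the result applies at the
critical points of Ref.~\cite{astillero}. For $D\ge50$ the discrete model
is a diluted Ising model, whose Hamiltonian we compute up to $O(D^{-2})$.
The remaining step, from that Ising model to the nearest-neighbor RSIM,
still rests on the RG.

The closest earlier work is the following. At $D=\infty$ the spins are
Ising variables by definition~\cite{jayaprakash,parisen,calabrese}, but
this limit says nothing rigorous about exponents at finite $D$. Van Enter,
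K\"ulske and Opoku~\cite{vanenter} proved that a fine discretization of a
vector model has a Gibbs measure. We show that, under their fineness
condition, it also has the same critical slowing down. The method of
conditioning on coarse variables is borrowed from
Refs.~\cite{luyau,govw}. Spectral gaps of different update orders were
compared in Refs.~\cite{blanca,kwon}. We use the peeling argument of
Refs.~\cite{anshu,blanca}, together with a sector
condition~\cite{klo}, to compare the integrated autocorrelation time of
each observable, which is the quantity measured in the simulations.
Finally, our treatment of Model A is a variant of the transfer of
functional inequalities through the Hubbard--Stratonovich
field~\cite{bb,hs}.

Section~\ref{sec:model} defines the model, the dynamics and the discrete
variables. In Sec.~\ref{sec:results} we compare the algorithms, eliminate
the continuous degrees of freedom and compute the Ising Hamiltonian. The
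conclusions are in Sec.~\ref{sec:concl}. Two appendices contain a
single-site estimate and the proof for Model A.

\section{The model and observables}\label{sec:model}

On a periodic cubic lattice of size $L\ge3$ and volume $V=L^3$, let
\begin{equation}
\mathcal H=-\sum_{\langle x,y\rangle}s_x\cdot s_y
-D\sum_x(n_x\cdot s_x)^2 ,
\end{equation}
where the $s_x$ are unit vectors of $\mathbb R^3$. For cubic anisotropy,
each $n_x$ is one of the three coordinate vectors, chosen independently
with probability $1/3$ (its sign is immaterial). Our inequalities hold
for any fixed choice of unit vectors $n_x$.

We write $h_x=\sum_{y\sim x}s_y$, so that $|h_x|\le6$. Given the other
spins, $s_x$ has density proportional to $e^{\beta W}$, where
\begin{equation}\label{eq:W}
W(s)=D(n\cdot s)^2+h\cdot s,\qquad n=n_x,\quad h=h_x .
\end{equation}
Thermal averages are denoted by $\langle\cdots\rangle$ and disorder
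averages by a bar. We set $(f,g)=\langle fg\rangle$ and
$\|f\|^2=(f,f)$. Observables are centered by subtracting their thermal
average. No constant in this paper depends on the sample, and none
depends on $L$ unless we say so.

\subsection{Dynamics}

Let $P_x$ be the conditional average over $s_x$, and $Q_x=1-P_x$. Our
reference dynamics is the heat bath with unit rate per site. Its
generator is $-\mathcal L$ and its Dirichlet form is $\E$, with
\begin{equation}
\mathcal L=\sum_xQ_x,\qquad \E(f)=\sum_x\|Q_xf\|^2 .
\end{equation}
The Laplace transform of the equilibrium autocorrelation function
$C_O(t)$ satisfies, for $\lambda\ge0$,
\begin{equation}\label{eq:G}
G_O(\lambda)=\int_0^\infty\! e^{-\lambda t}C_O(t)\,dt
=\sup_f\frac{(O,f)^2}{\lambda\|f\|^2+\E(f)} .
\end{equation}
We abbreviate $G_O=G_O(0)$. The relaxation time of a sample and the
integrated autocorrelation time are
\begin{equation}\label{eq:tau}
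\tau=\sup_O\frac{G_O}{\Var O},\qquad
\tau_{\mathrm{int},O}=\frac{\overline{G_O}}{\overline{\Var O}} .
\end{equation}
By Eq.~(\ref{eq:G}), $\tau=\sup_f\Var f/\E(f)$ is the inverse spectral
gap. It is finite at finite $L$, since the Gibbs density is bounded above
and below. The exponent $z$ describes the growth of these times with $L$
at the critical point. Reference~\cite{astillero} used $O=M^2$, with
$M=\sum_xs_x$.

We consider the two Metropolis algorithms of Ref.~\cite{astillero}.
Algorithm A proposes $(s_x+\delta u)/|s_x+\delta u|$, where $u$ is uniform
on the sphere and $\delta>0$ is fixed. Algorithm B proposes a uniform
unit vector. A sweep $S$ updates every site once, in an arbitrary fixed
order. We put $G^S_O=\sum_{t\ge0}(O,S^tO)$ and use Eq.~(\ref{eq:tau})
with $G^S_O$ in place of $G_O$. This differs from the usual convention
for $\tau_{\mathrm{int}}$ by an additive constant.

To define Model A, let $\mathsf B=\beta(\mathsf A+7)$, where $\mathsf A$
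is the adjacency matrix, so that $\beta\le\mathsf B\le13\beta$. The field
$\phi=\mathsf Bs+\mathsf B^{1/2}g$, with $g$ a standard Gaussian vector,
has the Landau--Ginzburg action
\begin{equation}\label{eq:LG}
\tfrac12\phi\cdot\mathsf B^{-1}\phi
-\sum_x\ln\int ds\,e^{\phi_x\cdot s+\beta D(n_x\cdot s)^2}.
\end{equation}
Model A is the Langevin dynamics of this untruncated action. Its
Dirichlet form is $\E^\phi(F)=\langle|\nabla F|^2\rangle$.

\subsection{Discrete variables}

Divide the sphere at each site into finitely many cells, and let
$\sigma_x$ be the label of the cell containing $s_x$. We use two
partitions.

(I) The $48$ chambers cut out by the mirror planes of the cube. Here
$\sigma_x$ consists of three Ising spins, the signs of the components of
$s_x$, and of the permutation that orders their moduli.

(II) The two hemispheres around $\pm n_x$. Here
$\sigma_x=\operatorname{sign}(n_x\cdot s_x)$ is a single Ising spin.

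Let $\pi$ be the equilibrium law of $\sigma$. Let $\Pi$ be the
conditional average given $\sigma$, and $\Pi_x$ the conditional average
given all the labels except $\sigma_x$. The \emph{discrete model} is the
heat-bath (Glauber) dynamics of $\pi$, with Dirichlet form
\begin{equation}
\E^\sigma(F)=\sum_x\|F-\Pi_xF\|^2 .
\end{equation}
Superscripts $S$, $\phi$ and $\sigma$ will identify the dynamics.

Three single-site constants characterize a partition. Consider the law
$\propto e^{\beta W}$ with $|h|\le6$. First, $p_0>0$ is a lower bound on
the probability of any cell. Next, restrict the law to a cell. Then $v$ is
the supremum of the variance of any $1$-Lipschitz function, for the
Euclidean distance. Finally, $w$ is the supremum of the mean of $|s-t|^2$,
where $t$ is a reference point chosen in each cell. The suprema run over
$h$, the sites and the cells. Clearly $v\le w\le4$. We define
\begin{equation}
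q=6\beta v .
\end{equation}

\section{Analytical results}\label{sec:results}

\subsection{Independence of the algorithm}

\begin{theorem}\label{th:sweep}
For algorithms A and B, and for heat-bath sweeps, there is
$c=c(\beta,D,\delta)>0$ such that, for every update order and every $O$,
\begin{equation}\label{eq:sweep}
\frac c8\,(\Var O+G_O)\le G^S_O\le\frac{338}{c}\,(\Var O+G_O).
\end{equation}
\end{theorem}

\begin{proof}
Let $T_x$ be the update at $x$. It is self-adjoint and $T_xP_x=P_x$. The
proposal has a density bounded below on a fixed cap around the current
spin, and the acceptance probability is at least $e^{-\beta(D+12)}$.
Hence a fixed power of $T_x$ dominates a positive multiple of $P_x$. By
self-adjointness, $\|T_xQ_x\|\le\rho$ for some $\rho<1$. Put
$c=1-\rho^2$.

Write $f_0=f$, $f_k=T_{x_k}f_{k-1}$ and $f_V=Sf$, and set
$d_{x_k}=\|Q_{x_k}f_{k-1}\|$. With $A=1-S$ and
$\mathcal D=\|f\|^2-\|Sf\|^2$, telescoping and direct expansion give
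\begin{equation}\label{eq:diss}
c\sum_xd_x^2\le\mathcal D,\qquad 2(f,Af)=\mathcal D+\|Af\|^2 .
\end{equation}

Just after the update of $x$ we have $\|Q_xf_k\|\le d_x$. A later update
at a site not adjacent to $x$ commutes with $Q_x$ and cannot increase
this norm. A later update at a neighbor $y$ changes the function by at
most $2d_y$ in norm. Therefore
$\|Q_xSf\|\le d_x+2\sum_{y\sim x}d_y$, and
\begin{equation}\label{eq:peel}
\E(Sf)\le13^2\,\mathcal D/c .
\end{equation}
For centered $f$ we also have $\|Sf\|^2\le\tau\E(Sf)$. Thus $\|S\|<1$ on
centered functions, and $G^S_O=(O,A^{-1}O)$.

Now introduce the norm
\begin{equation}
N(f)^2=\inf_g\big[\|f-g\|^2+\E(g)\big]
=\Big(f,\frac{\mathcal L}{1+\mathcal L}f\Big).
\end{equation}
Its dual norm is given by $N_*(O)^2=\Var O+G_O$. Taking $g=Sf$ and using
Eqs.~(\ref{eq:diss}) and (\ref{eq:peel}), we get
\begin{equation}\label{eq:coer}
N(f)^2\le(338/c)\,(f,Af).
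\end{equation}
On the other hand,
\begin{equation*}
(g,Af)=\sum_k\big(Q_{x_k}g,(1-T_{x_k})f_{k-1}\big)
\end{equation*}
is at most $2[\E(g)\mathcal D/c]^{1/2}$ in modulus. It is also at most
$\|g\|\,\|Af\|$. We split $g$ into two parts, apply one bound to each and
optimize the splitting:
\begin{equation}\label{eq:sector}
(g,Af)^2\le(8/c)\,N(g)^2\,(f,Af).
\end{equation}

Choose $f=A^{-1}O$, so that $(f,Af)=G^S_O$. The inequality
$G^S_O\le N_*(O)N(f)$ and Eq.~(\ref{eq:coer}) give the upper bound. The
supremum over $g$ in Eq.~(\ref{eq:sector}) gives the lower bound.
\end{proof}

The corresponding statement for Model A is proved in
Appendix~\ref{app:A}.

\begin{theorem}\label{th:A}
Let $\hat O=\langle O|\phi\rangle$. There is $C=C(\beta)$ such that
\begin{gather}
C^{-1}G^\phi_{\hat O}\le G_O\le2G^\phi_{\hat O}+2\Var O,\\
\tau\le\tau^\phi+1,\qquad \tau^\phi\le C\tau+13\beta .
\end{gather}
Moreover, $\Var O-\Var\hat O\le\E(O)$.
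\end{theorem}

\subsection{Elimination of the continuous degrees of freedom}

The labels are not a Markov process, and at the critical point they are
correlated over the whole lattice. We shall only need that the spins are
not critical once the labels are fixed.

\begin{theorem}\label{th:main}
Suppose that $q<1$, and set
\begin{equation}
K=\left[1+\frac{18\beta^2w}{p_0(1-q)^2}\right]^2 .
\end{equation}
Then
\begin{equation}\label{eq:maintau}
\tau^\sigma\le\tau\le K\tau^\sigma+\frac1{1-q},
\end{equation}
and, for every $O$ and every $\lambda\ge0$,
\begin{equation}\label{eq:mainG}
\sqrt{G^\sigma_{\Pi O}(\lambda)}\le\sqrt{G_O(\lambda)}
\le\sqrt{KG^\sigma_{\Pi O}(\lambda)}+\frac{\|O-\Pi O\|}{\sqrt{1-q}} .
\end{equation}
\end{theorem}

\begin{proof}
Let $P_x^+$ average over $s_x$ within its current cell. By orthogonality,
$\E=\E_\perp+\E_\parallel$, where
\begin{align*}
\E_\perp(f)&=\sum_x\|f-P_x^+f\|^2,\\
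\E_\parallel(f)&=\sum_x\|P_x^+f-P_xf\|^2 .
\end{align*}

\emph{Step 1: relaxation at fixed labels.} We claim that
\begin{equation}\label{eq:poinc}
\|f-\Pi f\|^2\le\E_\perp(f)/(1-q).
\end{equation}
This is the standard consequence of Dobrushin's
condition~\cite{dobrushin,wu}, and we recall the argument. For the law
restricted to a cell, the gradient of the mean of $g$ with respect to $h$
is $\beta\Cov(g,s)$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:infl}
|\langle g\rangle_h-\langle g\rangle_{h'}|\le\beta v\,|h-h'|
\end{equation}
whenever $g$ is $1$-Lipschitz.

Fix $\sigma$, and let $\ell_y(f)$ be the Lipschitz constant of $f$ in
$s_y$. The operator $P_x^+$ sets $\ell_x$ to zero. By
Eq.~(\ref{eq:infl}) it increases each of the six neighboring constants by
at most $\beta v\ell_x(f)$, and it does not increase the others. Hence
$V^{-1}\sum_xP_x^+$ contracts $\sum_y\ell_y$ by a factor $1-(1-q)/V$.
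This operator is self-adjoint and nonnegative, and Lipschitz functions
are dense. Its spectrum on centered functions is therefore bounded by
the same factor. Averaging over $\sigma$ gives Eq.~(\ref{eq:poinc}).

\emph{Step 2: functions of the labels.} For $F=F(\sigma)$, let $o_x$ be
the oscillation of $F$ as $\sigma_x$ varies. It is a function of the
other labels. Every cell has conditional probability at least $p_0$, so
the conditional variance of $F$ given the other spins is at least
$p_0o_x^2/2$. Thus
\begin{equation}\label{eq:osc}
\sum_x\langle o_x^2\rangle\le(2/p_0)\,\E(F).
\end{equation}

The function $P_xF$ depends only on the other labels and on $h_x$. Its
gradient in $h_x$ is $\beta\Cov(F,s_x)$, which has length at most
$\beta o_x/2$. Let $t_y$ be the reference point of the cell of $s_y$, and
$H_x=\sum_{y\sim x}t_y$. Given the other labels, the mean of
$|h_x-H_x|^2$ is at most $36w$. Consequently
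\begin{equation*}
\|P_xF-\Pi_xF\|^2\le9\beta^2w\,\langle o_x^2\rangle .
\end{equation*}
Since $\Pi_xP_x=\Pi_x$, the sum of the left-hand sides is
$\E^\sigma(F)-\E(F)$. We obtain
\begin{equation}\label{eq:step2}
\E(F)\le\E^\sigma(F)\le(1+18\beta^2w/p_0)\,\E(F).
\end{equation}

\emph{Step 3: projection on the labels.} Given $f$, put $F=\Pi f$ and
$R=\sum_xP_xF$. As $f-F$ is orthogonal to all functions of $\sigma$,
\begin{equation}\label{eq:identity}
\E(F)=\sum_x(Q_xF,Q_xf)+(R-\Pi R,\,f-F).
\end{equation}
In the first term we may replace $Q_xf$ by $P_x^+f-P_xf$, because $Q_xF$
depends on $s_x$ only through its label. This term is therefore at most
$[\E(F)\E_\parallel(f)]^{1/2}$.

For the second term, let $s_y$ vary within its cell. Then $R$ changes
only through the six fields $h_x$ with $x\sim y$, and its Lipschitz
constant is at most $(\beta/2)\sum_{x\sim y}o_x$. Using the definition of
$v$ and Eq.~(\ref{eq:osc}),
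\begin{equation*}
\E_\perp(R)\le9\beta^2v\sum_x\langle o_x^2\rangle
\le(18\beta^2v/p_0)\,\E(F).
\end{equation*}
We apply Eq.~(\ref{eq:poinc}) to both $R$ and $f$. With
$\kappa^2=18\beta^2v/[p_0(1-q)^2]$, Eq.~(\ref{eq:identity}) becomes
\begin{equation*}
\E(F)^{1/2}\le\E_\parallel(f)^{1/2}+\kappa\,\E_\perp(f)^{1/2}.
\end{equation*}
Hence $\E(F)\le(1+\kappa^2)\E(f)$. Together with Eq.~(\ref{eq:step2}) and
$v\le w$, this yields
\begin{equation}\label{eq:step3}
\E^\sigma(\Pi f)\le K\,\E(f).
\end{equation}

\emph{Step 4: conclusion.} The lower bounds follow by restricting the
variational formulas to functions of $\sigma$ and using
$\E\le\E^\sigma$. For the upper bounds we write
\begin{align*}
\Var f&=\Var F+\|f-F\|^2,\\
(O,f)&=(\Pi O,F)+(O-\Pi O,\,f-F).
\end{align*}
The first terms are bounded by the variational formulas of the discrete
model, Eq.~(\ref{eq:step3}) and $\|F\|\le\|f\|$. The second terms are
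bounded by Eq.~(\ref{eq:poinc}).
\end{proof}

We now check the hypothesis for the two partitions.

\begin{lemma}\label{lem}
For partition (I), $q\le(3-\sqrt3)\beta$ for every $D$. In particular,
$q<1$ if $\beta\le0.788$. For partition (II), with $D\ge50$ and any
$\beta>0$, one has $q\le42/D$ and $K\le1+C(\beta)/D$.
\end{lemma}

\begin{proof}
On a cell of diameter $\Delta$, a $1$-Lipschitz function has variance at
most $\Delta^2/4$. So $q<1$ whenever $3\beta\Delta^2/2<1$, which is the
fineness condition of Ref.~\cite{vanenter}. A chamber is spanned by
$(1,0,0)$, $(1,1,0)/\sqrt2$ and $(1,1,1)/\sqrt3$. Its points are
nonnegative combinations of these vectors, with coefficients adding up
to at least one. Any two of them thus have scalar product at least
$1/\sqrt3$, which gives $\Delta^2=2-2/\sqrt3$. One can take
$p_0=e^{-\beta(D+12)}/48$.

For the hemispheres, with reference points $\pm n$,
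Appendix~\ref{app:site} shows that
\begin{equation}\label{eq:vw}
v\le\frac7{\beta D},\qquad w\le\frac{14}{\beta D}+\frac{42}{D^2}.
\end{equation}
The reflection $s\mapsto s-2(n\cdot s)n$ exchanges the hemispheres and
changes $W$ by at most $12$. Thus $p_0=(1+e^{12\beta})^{-1}$ is
admissible for all $D$.
\end{proof}

The critical points of Ref.~\cite{astillero} are covered by partition
(I), with $q<0.9$. We can now state the result on exponents.

\begin{corollary}
Fix $\beta$ and $D$. In every sample, the relaxation times of the
following dynamics agree up to factors independent of $L$:
\begin{enumerate}
\item algorithms A and B, in any update order, the heat bath and Model A;
\item the discrete model (I), if $\beta\le0.788$;
\item the Ising model (II), if $D\ge50$.
\end{enumerate}
If the exponent $z$ exists for one of them, it exists for all and has the
same value. The same holds for the exponent of $\tau_{\mathrm{int},M^2}$,
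with $M^2$ replaced by its conditional average in the derived models,
provided that
\begin{equation}\label{eq:cond}
V\big(\overline{\langle M^2\rangle}+1\big)\big/\,\overline{\Var M^2}
\longrightarrow0 .
\end{equation}
\end{corollary}

\begin{proof}
One-site test functions show that $\tau$, $\tau^\sigma$ and $\tau^\phi$
are bounded below by a positive constant. The additive constants in
Theorems~\ref{th:sweep}--\ref{th:main} can therefore be absorbed, which
proves the first part.

The part of $M^2$ that depends on $s_x$ is $2(M-s_x)\cdot s_x$. Hence
$\E(M^2)\le8V(\langle M^2\rangle+1)$. By Eq.~(\ref{eq:poinc}),
Theorem~\ref{th:A} and Eq.~(\ref{eq:cond}), the averaged variances of
$M^2$ and of its conditional averages have ratio tending to one. Taking
$f=O=M^2$ in Eq.~(\ref{eq:G}) shows that $\tau_{\mathrm{int},M^2}$
diverges, so the additive terms are negligible. It only remains to average
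the inequalities over the disorder.
\end{proof}

Condition (\ref{eq:cond}) is purely static. Under ordinary finite-size
scaling at a continuous transition, its left-hand side is of the order of
the inverse susceptibility.

\subsection{The Hamiltonian of the discrete model}

It remains to show that $\pi$ is a short-range model, and to identify it.
Let $B_x=\ln[\pi(\sigma')/\pi(\sigma)]$, where $\sigma'$ differs from
$\sigma$ only at $x$. For partition (II), put $t_x=\sigma_xn_x$ and
$H_x=\sum_{y\sim x}t_y$, and let $H_x^\perp$ be the part of $H_x$
orthogonal to $n_x$. Define $\pi_1$, up to normalization, by
\begin{equation}\label{eq:pi1}
\ln\pi_1=\Big(\beta-\frac1D\Big)\sum_{\langle x,y\rangle}t_x\cdot t_y
+\frac{\beta}{4D}\sum_x|H_x^\perp|^2 ,
\end{equation}
and let $B_x^{(1)}$ be the corresponding log-ratio.

\begin{theorem}\label{th:ham}
(a) Under the conditions of Lemma~\ref{lem}, a change of the labels and
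axes at distance at least $r\ge2$ from $x$ changes $B_x$ by at most
$C(\beta,D)\,q^{r-1}$. For partition (II) the constant does not depend on
$D$.

(b) For partition (II) and $D\ge50$,
\begin{equation}\label{eq:rem}
|B_x-B_x^{(1)}|\le C(\beta)/D^2 .
\end{equation}
\end{theorem}

\begin{proof}
(a) In both partitions an orthogonal map $U$ takes the cell $\sigma_x$ to
the cell $\sigma'_x$. A change of variables gives
\begin{equation}\label{eq:ratio}
e^{B_x}=\langle g\,|\,\sigma\rangle,\qquad
g=e^{\beta[W(Us_x)-W(s_x)]}.
\end{equation}
The function $g$ is smooth, is bounded away from zero, and depends only
on the seven spins formed by $x$ and its neighbors. For the hemispheres,
$g=\exp[-2\beta(n_x\cdot s_x)(n_x\cdot h_x)]$ does not depend on $D$.

Let $Y$ be the set of sites where the data are changed. Couple the two
heat-bath dynamics at fixed labels, using at each update a coupling that
minimizes the mean distance, and take a stationary
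state~\cite{dobrushin}. By Eq.~(\ref{eq:infl}), the mean distances
$m_y=\langle|s_y-s'_y|\rangle\le2$ satisfy
$m_y\le\beta v\sum_{y'\sim y}m_{y'}$ outside $Y$. Iterating,
$m_y\le2q^{\operatorname{dist}(y,Y)}$. Since $g$ is Lipschitz, (a)
follows.

(b) Write $s_y=t_y\sqrt{1-|p_y|^2}+p_y$, with $p_y\perp n_y$. The
anisotropy gives the Gaussian weight $e^{-\beta D|p_y|^2}$, and the
Jacobian is even in $p_y$. Consider a fixed number of spins with an
additional smooth weight $e^\Phi$. For smooth $g$, Laplace's method gives
\begin{equation}\label{eq:laplace}
\langle g\rangle=g+\frac{\nabla^2g+2\nabla g\cdot\nabla\Phi}{4\beta D}
+O(D^{-2}),
\end{equation}
where the right-hand side is evaluated at $p=0$. There are no
half-integer powers, because odd Gaussian moments vanish. The error is
uniform when $g$, $\Phi$ and their derivatives are bounded.

Applied to a single spin, with the others fixed, Eq.~(\ref{eq:laplace})
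shows that $\langle s_y|\sigma\rangle=t_y+O(D^{-1})$ uniformly. Next we
apply it to the seven spins in Eq.~(\ref{eq:ratio}), with the exterior
spins fixed. The exterior enters the $1/D$ term only through
$\nabla\Phi$, which is an affine function of a bounded number of spins.
When we average over them, each $s_y$ can be replaced by $t_y$ at a cost
$O(D^{-2})$. Thus $B_x=b_0+b_1/D+O(D^{-2})$, with a remainder uniform in
$L$, in $\sigma$ and in the sample.

The coefficients of such an expansion are unique, so we may identify them
at fixed $L$. For the whole lattice,
$\Phi=\beta\sum_{\langle x,y\rangle}s_x\cdot s_y$, and Laplace's method
gives
\begin{equation*}
\ln\pi=\text{const}+\Phi+\frac{\nabla^2\Phi+|\nabla\Phi|^2}{4\beta D}
+O_L(D^{-2}).
\end{equation*}
At $p=0$ one has $\nabla_x\Phi=\beta H_x^\perp$ and
$\nabla_x^2\Phi=-2\beta\,t_x\cdot H_x$. This reproduces
Eq.~(\ref{eq:pi1}).
\end{proof}

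For cubic anisotropy, Eq.~(\ref{eq:pi1}) contains no coupling between
sites with different axes. Two nearest neighbors with the same axis have
coupling $\beta-1/D$. In addition, two sites with the same axis get a
coupling $\beta/(2D)$ from each common neighbor whose axis is different.
For $\beta D>1$, $\pi_1$ therefore describes three noninteracting diluted
Ising ferromagnets, each of concentration $1/3$. At $D=\infty$ each of them is
the RSIM.

This gives an unconditional comparison with the decoupled system in a
window of sizes. By Eq.~(\ref{eq:rem}), the oscillation of
$\ln(\pi/\pi_1)$ is at most $C(\beta)L^3/D^2$. Both the variance and each
term of the Dirichlet form are infima of mean squares, so they change by
at most the corresponding density ratios~\cite{holley}. Hence
\begin{equation}\label{eq:window}
|\ln(\tau^\sigma/\tau_1)|\le C(\beta)L^3/D^2 ,
\end{equation}
where $\tau_1$ is the largest of the relaxation times of the three
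ferromagnets.

\section{Conclusions}\label{sec:concl}

We have proved that the equilibrium dynamic exponent of the RAM is the
same for both Metropolis algorithms and for Model A, at any anisotropy.
In the tables of Ref.~\cite{astillero}, the ratio of the autocorrelation
times of algorithms A and B rises between $L=8$ and $32$, from $3.3$ to
$3.6$ for $D=3$ and from $5.3$ to $6.0$ for $D=4$. By
Theorem~\ref{th:sweep}, at fixed $\delta$ this ratio stays bounded. The
difference between the fitted values $z=2.247(8)$ and $2.22(1)$ at $D=3$
therefore cannot be asymptotic.

We have also proved that $z$ is exactly the exponent of a short-range
model of discrete spins. For $D\ge50$ this is a diluted Ising model. Its
relaxation time agrees with that of the Heisenberg heat bath up to a
factor $1+O(1/D)$ and an additive constant, however large the lattice.
The same statements hold for isotropically distributed axes. In that
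case Eq.~(\ref{eq:pi1}) is the Ising spin glass of
Refs.~\cite{jayaprakash,parisen} with its first correction.

These results fall short of a proof that
$z_{\mathrm{RAM}}=z_{\mathrm{RSIM}}$. Outside the window
(\ref{eq:window}), one would still need to show that the short-range
terms of order $1/D$ and $1/D^2$ do not change the exponent of the diluted
Ising model. The RG predicts that they do not, since the RSIM has a
negative specific-heat exponent~\cite{calabrese}. Theorem~\ref{th:ham}
suggests that the slow corrections with $\omega\simeq0.07$, which require
an interaction between the three Ising systems, have an amplitude of at
most $O(D^{-2})$. We have not proved this either.

Two further problems remain open. The first is to remove the six-valued
label at $D=3$ and $4$. The proof of Theorem~\ref{th:main} shows that a
uniform bound of the form (\ref{eq:poinc}), with any constant and with
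only the three signs fixed, would suffice. The second is to extend the
equivalence to the growth of the correlation length after a quench, which
our equilibrium inequalities do not control.

\appendix

\section{The single-site law on a hemisphere}\label{app:site}

We prove Eq.~(\ref{eq:vw}) for $D\ge50$. By symmetry we take the
hemisphere $s_\parallel=n\cdot s\ge0$. If $\beta D<7$, the bounds follow
from $v\le1$ and $w\le2$. Suppose then that $\beta D\ge7$.

\begin{enumerate}

\item Let $s^*$ maximize $W$ on the hemisphere. Since $W(n)\ge D-6$ and
$W\le6$ on the equator, $s^*$ is an interior point. So
\begin{equation*}
2Ds^*_\parallel n+h=\Lambda s^*
\end{equation*}
for some $\Lambda$. From $W(s^*)\ge D-6$ we get
$D(s_\parallel^*)^2\ge D-12$, and
\begin{equation*}
\Lambda=W(s^*)+D(s^*_\parallel)^2\ge2D-18\ge82 .
\end{equation*}
Thus $|s^*_\perp|\le6/\Lambda<0.074$. Substituting in
$\Lambda=2D(s_\parallel^*)^2+h\cdot s^*$ gives
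$1.869D\le\Lambda\le2.12D$.

\item Put $u=s-s^*$. On the sphere $s^*\cdot u=-|u|^2/2$, and therefore
\begin{equation*}
W(s^*)-W(s)=\tfrac12\Lambda|u|^2-Du_\parallel^2 .
\end{equation*}
Let $\theta\le\pi/2$ and $\theta^*$ be the polar angles of $s$ and
$s^*$. Then $|u|\ge2|\sin\frac{\theta-\theta^*}2|$ and
$|u_\parallel|=2\sin\frac{\theta+\theta^*}2\,|\sin\frac{\theta-\theta^*}2|$.
It follows that
\begin{equation*}
u_\parallel^2\le\tfrac12(1+\sin\theta^*)|u|^2\le0.537|u|^2,
\end{equation*}
and hence
\begin{equation*}
0.397D|u|^2\le W(s^*)-W(s)\le1.06D|u|^2 .
\end{equation*}

\item The cap $|u|^2\le a$ has area $\pi a$, and it lies in the hemisphere
for $a\le1.85$. Consequently
\begin{equation*}
\langle|u|^2\rangle\le
\frac{\int_0^\infty a\,e^{-0.397\beta Da}\,da}
{\int_0^{1.85}e^{-1.06\beta Da}\,da}\le\frac7{\beta D}.
\end{equation*}
This bounds $v$. The bound on $w$ follows from
$|s-n|^2\le2|u|^2+2|s^*-n|^2$ and
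$|s^*-n|^2\le2|s^*_\perp|^2\le21/D^2$.

\end{enumerate}

\section{Comparison with Model A}\label{app:A}

We prove Theorem~\ref{th:A}. All averages refer to the joint law of $s$
and $\phi$. Given $\phi$ the spins are independent, and given $s$ the
field is Gaussian with covariance $\mathsf B$.

\begin{enumerate}

\item Given $f(s)$, let $F=\langle f|\phi\rangle$. For a unit vector
$e\in\mathbb R^{3V}$ we have $e\cdot\nabla F=\Cov(f,e\cdot s|\phi)$.
By independence $\Var(e\cdot s|\phi)\le1$, so
$|\nabla F|^2\le\Var(f|\phi)$. We now use the Efron--Stein inequality,
and the fact that conditioning on $\phi$ can only reduce a mean
conditional variance:
\begin{equation}\label{eq:B1}
\E^\phi(F)\le\|f-F\|^2\le\E(f).
\end{equation}

\item Given a smooth $F(\phi)$, let $f=\langle F|s\rangle$. The Gaussian
Poincar\'e inequality gives $\|F-f\|^2\le13\beta\,\E^\phi(F)$. The
function $f$ extends to all $s\in\mathbb R^{3V}$, with
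$\nabla_xf=\langle(\mathsf B\nabla F)_x|s\rangle$.

Shifting $s_x$ by a vector of length at most $2$ multiplies the Gaussian
density by a factor whose second moment is at most $e^{28\beta}$. On any
chord starting at $s_x$, the Cauchy--Schwarz inequality then gives
\begin{equation*}
|\nabla_xf|^2\le e^{28\beta}
\big\langle|(\mathsf B\nabla F)_x|^2\,\big|\,s\big\rangle .
\end{equation*}
Now $\|Q_xf\|^2$ is half the mean squared change of $f$ when $s_x$ is
resampled. Integrating along the chord and summing over $x$,
\begin{equation}\label{eq:B2}
\E(f)\le C\,\E^\phi(F),\qquad C=2(13\beta)^2e^{28\beta}.
\end{equation}

\item With $f$ and $F$ as in item 1,
$(O,f)=(\hat O,F)+(O-\hat O,f-F)$ and $\Var f=\Var F+\|f-F\|^2$.
Equation~(\ref{eq:B1}) gives the upper bounds on $G_O$ and $\tau$, and,
for $f=O$, the bound on $\Var O-\Var\hat O$. With $F$ and $f$ as in item
2, $(\hat O,F)=(O,f)$ and $\Var F=\Var f+\|F-f\|^2$.
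Equation~(\ref{eq:B2}) gives the upper bounds on $G^\phi_{\hat O}$ and
$\tau^\phi$.

\end{enumerate}

\end{document}
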